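# An exact factorization theorem for pseudocontinuable functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyakonov proved that if $f\in K^1_\theta$ factors as $f=gh$ with $g\in H^p$, $h\in H^\infty$ and $P_-(h\bar\theta)\in\Lambda^\alpha$, then $f\in H^r$, where $1/r=1/p-\alpha\in(0,1)$. We replace this necessary condition by a necessary and sufficient one, valid for every inner function $\theta$. The factorization exists if and only if $\bar z\bar f\theta$ lies in the Triebel–Lizorkin space $F^\alpha_{p,\infty}$. We then find the optimal integrability of $f$, including at the critical index. We also determine all $\theta$ for which the resulting Lorentz estimate is sharp, and all $\theta$ for which it has a converse.

## 1. The problem and the known results

Let $\theta$ be an inner function on the disk $\mathbb D$, and let $K^s_\theta=H^s\cap\theta\overline{H^s_0}$ for $s\ge1$. The map $f\mapsto\tilde f=\bar z\bar f\theta$ is an involution of $K^s_\theta$, and $|\tilde f|=|f|$ on $\mathbb T$. We write $P_\pm$ for the Riesz projections, $\Lambda^\alpha$ for the Lipschitz–Zygmund class, and $A^\alpha=\Lambda^\alpha\cap H^\infty$. Throughout,
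$$\alpha>0,\qquad q=\frac1{1+\alpha},\qquad q<p\le\infty .$$
When $\alpha<1/p$, we define $r\in(1,\infty)$ by $1/r=1/p-\alpha$. Put $[h]=\|P_-(h\bar\theta)\|_{\Lambda^\alpha}$ and
$$\mathcal F_\theta=\{f\in K^1_\theta:\ f=gh\text{ for some }g\in H^p,\ h\in H^\infty\text{ with }[h]<\infty\}.$$

The best results on this class that I know of are Dyakonov's [D].

* If $\alpha<1/p$, then $\|f\|_r\lesssim\|g\|_p[h]$. This is his main result, Theorem 1.1.
* If $\alpha=1/p$, then $\tilde f\in\mathrm{BMOA}$. If $\alpha>1/p$, then $\tilde f\in A^{\alpha-1/p}$ (Theorem 1.6).
* Suppose in addition that $h$ is *nice*, meaning that $h\theta^k\in\Lambda^\alpha$ for all $k\in\mathbb Z$. Then in the first estimate $\|g\|_p$ can be replaced by $\|g\|_{A^{-1/p}}^{\alpha p}\|g\|_p^{1-\alpha p}$, at the cost of a larger norm of $h$. Also, $f$ is bounded when $\alpha=1/p$ (Theorem 1.4). Here $\|g\|_{A^{-1/p}}=\sup_{\mathbb D}(1-|z|)^{1/p}|g(z)|$.
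* For the Blaschke product $B_*$ with zeros $1-2^{-j}$, $j\ge1$, one has $K^s_{B_*}\subset\mathcal F_{B_*}$ for all $s>r$. Thus $r$ is the best Lebesgue exponent (Proposition 1.5 and its proof).

The first two items correspond to mapping properties of Hankel operators. For these, see Janson–Peetre–Semmes [JPS], Cohn–Verbitsky [CV] and, for the BMO endpoint, Malman–Seco [MS, Proposition 3.1]. Those results describe the symbols of bounded operators. Our question is which individual functions $f$ can be factored.

## 2. New results

Fix $n=\lfloor\alpha\rfloor+2$. For $u$ holomorphic in $\mathbb D$, put
$$Du=\frac{(z^nu)^{(n)}}{n!},\qquad V_u(z)=(1-|z|)^{n-\alpha}|Du(z)|,\qquad u^\#(\zeta)=\sup_{z\in\Gamma(\zeta)}V_u(z),$$
where $\Gamma(\zeta)=\{z\in\mathbb D:|\zeta-z|<16(1-|z|)\}$. The condition $u^\#\in L^p(\mathbb T)$ defines the holomorphic Triebel–Lizorkin space $F^\alpha_{p,\infty}$. Classically, $F^\alpha_{\infty,\infty}=A^\alpha$ with equivalent norms. Let $M$ be the Hardy–Littlewood maximal operator.

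**Theorem 1.** *For every inner $\theta$ and every $f\in K^1_\theta$,*
$$f\in\mathcal F_\theta\iff\tilde f\in F^\alpha_{p,\infty},\qquad\text{and}\qquad\|\tilde f^{\#}\|_p\asymp\inf_{f=gh}\|g\|_p[h].$$
*The constants depend only on $\alpha$ and $p$. More precisely, every factorization satisfies*
$$\tilde f^{\#}\lesssim[h]\,(M|g|^q)^{1/q}\quad\text{on }\mathbb T.$$
*Conversely, if $0\ne\tilde f\in F^\alpha_{p,\infty}$, there is a factorization with $g$ outer, $\|g\|_p\lesssim\|\tilde f^\#\|_p$ and $\|h\|_\infty+[h]\lesssim1$.*

In particular, $\mathcal F_\theta$ is a linear space. The range $p>q$ includes all the parameters treated in [D]. The norm equivalence fails for $p\le q$; see the end of §4.

Let $\psi^*$ be the decreasing rearrangement of $|\psi|$ on $(0,1)$. The Lorentz space $L^{r,s}$ has quasi-norm given by $\|\psi\|_{r,s}^s=\int_0^1(\tau^{1/r}\psi^*(\tau))^s\,d\tau/\tau$. For $\alpha\le1/p$, define
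$$Y=\begin{cases}L^{r,p},&\alpha<1/p,\\[2pt] \Big\{\psi:\displaystyle\int_0^1\Big(\frac{\psi^*(\tau)}{\log(e/\tau)}\Big)^p\frac{d\tau}\tau<\infty\Big\},&\alpha=1/p,\ p>1,\\[6pt] L^\infty,&\alpha=1/p,\ p\le1.\end{cases}$$
Since $p<r$, the space $L^{r,p}$ is strictly smaller than $L^r$.

**Theorem 2.** *Let $\alpha\le1/p$, and let $f=gh$ be as in the definition of $\mathcal F_\theta$.*

(a) *We have $\|f\|_Y\lesssim\|g\|_p[h]$. If $\alpha=1/p$ and $p\le1$, then $\tilde f$ is in the disk algebra. If $\alpha=1/p$ and $p>1$, then $\exp(\lambda|f|^{p/(p-1)})\in L^1$ for every $\lambda>0$.*

(b) *If $\alpha<1/p$, then, without any niceness assumption,*
$$\|f\|_r\lesssim\|g\|_{A^{-1/p}}^{\alpha p}\,\|g\|_p^{1-\alpha p}\,[h].$$

(c) *For every $\psi\in Y$ there is $f_0\in\mathcal F_{B_*}$ with $f_0^*\ge\psi^*$. Thus no smaller rearrangement-invariant space can replace $Y$ in* (a).

The next two theorems classify inner functions. Write $\theta=BS$, where $B$ is a Blaschke product with zeros $a_j$ and $S$ is singular with measure $\mu$. A *Beurling–Carleson set* is a closed null set in $\mathbb T$ whose complementary arcs satisfy $\sum|I|\log(1/|I|)<\infty$.

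**Theorem 3.** *Let $\alpha<1/p$. If $B$ is finite and $\mu$ vanishes on all Beurling–Carleson sets, then $\mathcal F_\theta$ is the finite-dimensional space $SK^2_B$. For every other $\theta$, there is $f\in\mathcal F_\theta$ that belongs to no $L^{r,s}$ with $s<p$.*

Let $\nu_k$ be the number of zeros, counted with multiplicity, satisfying $2^{-k-1}<1-|a_j|\le2^{-k}$.

**Theorem 4.** *Let $\alpha<1/p$.*

(a) *$\mathcal F_\theta=K^1_\theta\cap L^{r,p}$ if and only if $\theta$ is a Blaschke product with $\sup_k\nu_k<\infty$.*

(b) *$K^s_\theta\subset\mathcal F_\theta$ for all $s>r$ if and only if $\theta$ is a Blaschke product with $\sum_j(1-|a_j|)^\eta<\infty$ for all $\eta>0$.*

The products in (a) are the *exponential* Blaschke products. Cima and Nicolau [CN] characterized them as the inner functions with derivative in weak $H^1$.

**Corollary 5.** *Let $\alpha<1/p$. Dyakonov's inclusion $\mathcal F_\theta\subset K^r_\theta$ is strict unless $\theta$ is a finite Blaschke product.*

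**Credit for the methods.** The main new points are the characterization in Theorem 1 and the classifications in Theorems 3 and 4. The direct estimate localizes the duality argument of [D]. The converse uses the idea, from Cohn–Verbitsky [CV], of dividing by an outer majorant of a nontangential maximal function. The embeddings $F^\alpha_{p,\infty}\subset Y$ are classical (Jawerth, Hansson, Brezis–Wainger, Netrusov; see [T]), and we include a short proof. Theorem 2(b) uses Hedberg's splitting [H]. The majorant $W$ in §7 is of the type used by Pekarskii [P].

## 3. Standard tools

Both $dm$ on $\mathbb T$ and $dA$ on $\mathbb D$ are normalized. Implicit constants depend only on the exponents, except in §7, where they may also depend on $\theta$. We write $\mathcal N\phi(\zeta)=\sup_{\Gamma(\zeta)}|\phi|$, so that $\|\mathcal N\phi\|_t\lesssim\|\phi\|_t$ for $\phi\in H^t$, $t>0$.

By the M. Riesz theorem, for $u\in H^1$ and $1<t<\infty$,
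$$\|u\|_t\lesssim\sup\Big\{\Big|\int\bar u\phi\,dm\Big|:\ \phi\in H^\infty,\ \|\phi\|_{t'}\le1\Big\}.\tag{1}$$
We also use three classical estimates:
$$\int_{\mathbb T}\frac{|\Phi(\xi)|\,dm(\xi)}{|1-\bar z\xi|^\gamma}\lesssim(1-|z|)^{1-\gamma}M\Phi(\zeta)\qquad(\gamma>1,\ z\in\Gamma(\zeta)),\tag{2}$$
$$\int_{\mathbb D}\frac{(1-|z|)^{\alpha-1}}{|1-\bar wz|^{n+1}}\,dA(z)\lesssim(1-|w|)^{\alpha-n},\tag{3}$$
$$\int_{\mathbb D}|\phi|\,(1-|z|)^{\alpha-1}dA\lesssim\|\phi\|_q\qquad(\phi\in H^q).\tag{4}$$
The last is due to Hardy and Littlewood; see [Du, Theorem 5.11]. Convolution with a geometrically decaying sequence is bounded on every $\ell^t$, $t>0$, and we use this freely.

We have $Dz^k=\binom{n+k}kz^k$ and $n\int_0^1\rho^k(1-\rho)^{n-1}d\rho=\binom{n+k}k^{-1}$. Hence
$$D(P_+\Phi)(z)=\int\frac{\Phi(\xi)\,dm(\xi)}{(1-\bar\xi z)^{n+1}}\quad(\Phi\in L^1),\tag{5}$$
$$u(z)=n\int_0^1Du(\rho z)(1-\rho)^{n-1}d\rho .\tag{6}$$
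For $u\in H^1$, taking radial limits in (6) gives, almost everywhere,
$$|u(\zeta)|\le n\int_0^1V_u((1-\tau)\zeta)\,\tau^{\alpha-1}d\tau\le\frac n\alpha\,u^\#(\zeta).\tag{7}$$

For polynomials $\phi$, orthogonality gives $\int\bar u\phi\,dm=n\int\overline{Du}\,\phi\,(1-|z|^2)^{n-1}dA$, provided that $\int V_u(1-|z|)^{\alpha-1}dA<\infty$. Fejér means and dominated convergence extend this to $\phi\in H^\infty$. Under the same proviso, therefore,
$$\Big|\int\bar u\phi\,dm\Big|\lesssim\int_{\mathbb D}V_u\,|\phi|\,(1-|z|)^{\alpha-1}dA\qquad(u\in H^1,\ \phi\in H^\infty).\tag{8}$$

The set $\{\zeta:z\in\Gamma(\zeta)\}$ contains the arc of measure $\min(1,2(1-|z|))$ centred at $z/|z|$, and it is all of $\mathbb T$ if $|z|\le1/2$. Writing $\mathcal P$ for the Poisson integral, we obtain
$$V_u(z)\le(u^\#)^*(1-|z|)\quad(z\neq0),\qquad V_u(z)^q\lesssim\mathcal P[(u^\#)^q](z).\tag{9}$$
By (6) and (9), convergence in $F^\alpha_{p,\infty}$ implies locally uniform convergence. Fatou's lemma then shows that this space is complete.

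Finally, for $h\in H^\infty$ put
$$b_h=P_+(\bar z\bar h\theta)=\overline{zP_-(h\bar\theta)}.$$
Then $b_h\perp\theta H^2$, so $b_h\in K^2_\theta$. Moreover, $[h]\asymp\|b_h^\#\|_\infty$.

## 4. Proof of Theorem 1

**Lemma 6.** *Let $b\in A^\alpha$. Suppose that either*

(i) *$g\in H^\infty$ and $u=P_+(\bar gb)$, or*

(ii) *$u=\tilde f$ and $b=b_h$, where $f=gh\in K^1_\theta$, $g\in H^q$ and $h\in H^\infty$.*

*Then, for all $\phi\in H^\infty$,*
$$\Big|\int\bar u\phi\,dm\Big|\lesssim\|b^\#\|_\infty\int_{\mathbb D}|g\phi|\,(1-|z|)^{\alpha-1}dA.\tag{10}$$
*Furthermore, $u^\#\lesssim\|b^\#\|_\infty(M|g|^q)^{1/q}$, and $\|u^\#\|_t\lesssim\|b^\#\|_\infty\|g\|_t$ for $q<t\le\infty$.*

*Proof.* In case (i), $\int\bar u\phi\,dm=\int\bar b\,g\phi\,dm$, and we apply (8) to $b$.

In case (ii), let $\omega_k$ be the outer function with $|\omega_k|=\min(1,k/|g|)$ and $\omega_k(0)>0$. Then $g\omega_k\in H^\infty$ and $\|1-\omega_k\|_2^2\le2-2\omega_k(0)\to0$. Since $\bar u=zgh\bar\theta$,
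$$\int\bar u\phi\,\omega_k\,dm=\int\bar b\,g\phi\,\omega_k\,dm.$$
Apply (8) to the right side and use $|\omega_k|\le1$. Letting $k\to\infty$ along a subsequence with $\omega_k\to1$ a.e., we get (10).

Now let $z\in\Gamma(\zeta)$ and take $\phi(\xi)=(1-\bar z\xi)^{-n-1}$. By (5), (10), (4) and (2),
$$|Du(z)|\lesssim\|b^\#\|_\infty\|g\phi\|_q\lesssim\|b^\#\|_\infty(1-|z|)^{1/q-n-1}\big(M|g|^q(\zeta)\big)^{1/q}.$$
As $1/q-n-1=\alpha-n$, this is the pointwise bound. The norm bound follows from the maximal theorem in $L^{t/q}$. ∎

**Lemma 7.** *Let $0\ne u\in H^1$, with $u^\#\in L^{t_0}$ for some $t_0>q$. There is an outer function $G$ such that*
$$1/G\in H^\infty,\qquad|u|\lesssim|G|\ \text{ on }\mathbb T,\qquad\big\|\big(P_+(u/\bar G)\big)^\#\big\|_\infty\lesssim1,\tag{11}$$
*and such that $\|G\|_t\lesssim\|u^\#\|_t$ and $\|G\|_{t,\infty}\lesssim\|u^\#\|_{t,\infty}$ for $q<t<\infty$. If $u^\#$ is bounded, the constant $G=\|u^\#\|_\infty$ also satisfies* (11).

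*Proof.* Every $\Gamma(\zeta)$ contains $\{|z|\le1/2\}$, so $\inf u^\#>0$. Define
$$G(z)=\Big(\int\frac{\xi+z}{\xi-z}\,u^\#(\xi)^q\,dm(\xi)\Big)^{1/q}.$$
The integral has real part $\mathcal P[(u^\#)^q]\ge\inf(u^\#)^q>0$. Thus $G$ is outer and $1/G\in H^\infty$. The norm bounds follow from the boundedness of conjugation on $L^{t/q}$ and, by interpolation, on $L^{t/q,\infty}$.

We have $|G|\ge u^\#\gtrsim|u|$ on $\mathbb T$ by (7), and $V_u\lesssim|G|$ in $\mathbb D$ by (9). These two inequalities also hold for the constant choice of $G$. By (4), the second one shows that (8) applies to $u$.

Put $b=P_+(u/\bar G)$. By (5), (8) and (3),
$$|Db(w)|=\Big|\int\frac{\bar u(\xi)\,dm(\xi)}{G(\xi)(1-\bar w\xi)^{n+1}}\Big|\lesssim\int_{\mathbb D}\frac{V_u(z)}{|G(z)|}\,\frac{(1-|z|)^{\alpha-1}}{|1-\bar wz|^{n+1}}\,dA(z)\lesssim(1-|w|)^{\alpha-n}.\qquad∎$$

*Proof of Theorem 1.* Necessity and the pointwise bound are Lemma 6(ii).

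Conversely, let $0\neq u=\tilde f\in F^\alpha_{p,\infty}$. Take $g=G$ from Lemma 7, using the constant choice if $p=\infty$, and put $h=f/G$. Then $h\in H^1$ and $|h|\lesssim1$ on $\mathbb T$, so $\|h\|_\infty\lesssim1$. Also $\bar z\bar h\theta=u/\bar G$, so $b_h=P_+(u/\bar G)$ and $[h]\lesssim1$. Finally, $\|g\|_p\lesssim\|u^\#\|_p$. ∎

**The restriction $p>q$ is needed for the norm equivalence.** Let $a=1-\delta$, $\theta=(z-a)/(1-az)$ and $f=\tilde f=(1-az)^{-1}$. Take
$$g=\delta(1-az)^{-2-\alpha},\qquad h=\delta^{-1}(1-az)^{1+\alpha}.$$
Then $f^\#(\zeta)\asymp|1-a\zeta|^{-1-\alpha}$ and $b_h=h(a)(1-a^2)f$, so $[h]\lesssim1$. By (2), $\|g\|_q\lesssim1$. As $\delta\to0$ we have $\|f^\#\|_q\to\infty$. For $p<q$ we have $\|g\|_p\to0$, while $f^\#\ge1$.

## 5. Proof of Theorem 2

Put $\kappa=1/p-\alpha\in[0,1)$.

**Part (a).** By Theorem 1, the norm estimate follows from
$$\|u\|_Y\lesssim\|u^\#\|_p\qquad(u\in H^1).\tag{12}$$
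Let $x_j=2^{-j/p}(u^\#)^*(2^{-j})$ for $j\ge1$, so that $\|x\|_{\ell^p}\lesssim\|u^\#\|_p$. Split the integral in (7) at $\tau=2^{-k}$, and use (9) for $\tau>2^{-k}$. This gives
$$|u(\zeta)|\lesssim2^{-k\alpha}u^\#(\zeta)+\sum_{j\le k}2^{j\kappa}x_j.$$
Taking rearrangements,
$$y_k:=u^*(2^{-k})\lesssim\sum_{j\le k}2^{j\kappa}x_j.$$

If $\kappa=1/r>0$, it follows that $\|(2^{-k/r}y_k)\|_{\ell^p}\lesssim\|x\|_{\ell^p}$, which is (12).

If $\kappa=0$ and $p>1$, Hardy's inequality gives $\|(y_k/k)\|_{\ell^p}\lesssim\|x\|_{\ell^p}$, which is again (12). Since $y_k$ increases,
$$k^{1-p}y_k^p\lesssim\sum_{j=k}^{2k}(y_j/j)^p\to0.$$
Thus $y_k^{p/(p-1)}=o(k)$, and $\sum_k2^{-k}\exp(\lambda y_k^{p/(p-1)})<\infty$ for every $\lambda$. This is the exponential integrability.

If $\kappa=0$ and $p\le1$, then $\int_0^1\tau^{\alpha-1}(u^\#)^*(\tau)\,d\tau\lesssim\sum_jx_j\le\|x\|_{\ell^p}$. By (9), the integral (6) converges absolutely in the norm of the disk algebra. This gives both (12) and continuity.

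**Part (b).** Put $L=\|g\|_{A^{-1/p}}$. Splitting the second integral below at $\tau=(L/\mathcal Ng(\zeta))^p$, we get
$$J(\zeta):=\int_0^1|g((1-\tau)\zeta)|\,\tau^{\alpha-1}d\tau\le\int_0^\infty\min\big(\mathcal Ng(\zeta),L\tau^{-1/p}\big)\tau^{\alpha-1}d\tau\lesssim L^{\alpha p}\,\mathcal Ng(\zeta)^{1-\alpha p}.$$
Since $(1-\alpha p)r=p$, we have $\|J\|_r\lesssim L^{\alpha p}\|g\|_p^{1-\alpha p}$. By (10),
$$\Big|\int\overline{\tilde f}\,\phi\,dm\Big|\lesssim[h]\int J\,\mathcal N\phi\,dm\lesssim[h]\,\|J\|_r\|\phi\|_{r'}.$$
Now apply (1).

For part (c) and for Theorem 3 we need a summation lemma.

**Lemma 8.** *Let $p<\infty$ and $0<t<\min(1,p)$. Suppose that $w_j\ge0$, $\|w_j\|_\infty\lesssim2^{j/p}$ and $\|w_j\|_t\lesssim2^{j(1/p-1/t)}$ for $j\ge1$. Then $\|\sum_jx_jw_j\|_p\lesssim\|x\|_{\ell^p}$ for all $x_j\ge0$.*

*Proof.* Let $w=\sum x_jw_j$. Use the uniform bound for $j\le k$ and Chebyshev's inequality in $L^t$ for the rest:
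$$2^{-k/p}w^*(2^{-k})\lesssim\sum_{j\le k}2^{-(k-j)/p}x_j+\Big(\sum_{j>k}2^{-(j-k)(1-t/p)}x_j^t\Big)^{1/t}.$$
Take $\ell^p$ norms in $k$. ∎

**Part (c).** Let $z_j=1-2^{-j}$ and $e_j(z)=2^{-j}/(1-z_jz)\in K^1_{B_*}$. For a nonnegative $x\in\ell^p$, put
$$u=\sum_j2^{j\kappa}x_je_j.$$
Since $\|e_j\|_1\lesssim j2^{-j}$ and $\kappa<1$, the series converges in $K^1_{B_*}$.

For $|a|\le1$ and $z\in\Gamma(\zeta)$ we have
$$1-|z|\le|1-\bar az|,\qquad|1-\bar a\zeta|\le17\,|1-\bar az|.\tag{13}$$
Since $De_j=2^{-j}(1-z_jz)^{-n-1}$, this gives $2^{j\kappa}e_j^\#\lesssim2^{j/p}|e_j|^{1+\alpha}$ on $\mathbb T$. By (2), Lemma 8 applies to these functions with any $t\in(q,\min(1,p))$. Hence $u^\#\in L^p$, and $\tilde u\in\mathcal F_{B_*}$ by Theorem 1.

On $\mathbb T$ we have $\operatorname{Re}e_j\ge|e_j|^2$. For $j\le k$, we also have $|e_j|\ge1/8$ on the arc of measure $2^{1-k}$ centred at $1$. Therefore
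$$u^*(\tau)\ge\frac1{64}\sum_{j\le k}2^{j\kappa}x_j\qquad(\tau<2^{1-k}).$$
Given $\psi\in Y$, put $y_k=\psi^*(2^{-k})$ and choose $x$ as follows.

* If $\kappa>0$, take $x_j=2^{-j\kappa}y_j$.
* If $\kappa=0$ and $p>1$, take $x_j=2y_{2j}/j$.
* If $\kappa=0$ and $p\le1$, take $x_1=\|\psi\|_\infty$ and all other $x_j=0$.

In each case $x\in\ell^p$ and $\sum_{j\le k}2^{j\kappa}x_j\ge y_k$. (In the second case, sum over $k/2\le j\le k$.) Thus $f_0=64\tilde u$ satisfies $f_0^*\ge\psi^*$. ∎

## 6. Proof of Theorem 3

We use a theorem of Dyakonov and Khavinson [DK]; see also [LM, §1].

> If $\mu$ vanishes on all Beurling–Carleson sets, then $K^2_S\cap A^\alpha=\{0\}$ for every $\alpha>0$. Otherwise $K^2_S$ contains a nonzero function in $C^\infty(\mathbb T)$.

**The degenerate case.** Let $B$ be finite, and let $\mu$ vanish on all Beurling–Carleson sets. If $[h]<\infty$, then
$$P_-(h\bar S)=P_-\big(B\,P_-(h\bar\theta)\big)\in\Lambda^\alpha.$$
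So $P_+(\bar z\bar hS)\in K^2_S\cap A^\alpha=\{0\}$, which means that $S$ divides $h$. Hence $\mathcal F_\theta\subset K^1_\theta\cap SH^1=SK^2_B$. For the reverse inclusion, take $h=S$.

**All other cases.** The space $E=K^2_\theta\cap A^\alpha$ is now infinite-dimensional. Indeed, if $B$ is infinite, then $E$ contains the Cauchy kernels at its zeros. If $\mu$ charges a Beurling–Carleson set, then $K^2_S\cap A^\alpha$ is nonzero and invariant under the backward shift. It contains no eigenvector of that operator, because $S$ has no zeros, so it is infinite-dimensional.

*Step 1: functions concentrated at arbitrarily small scales.* We can choose $b\in E$ with $\|b^\#\|_\infty=1$ and with a zero of arbitrarily high order at the origin. By the Schwarz lemma, $V_b\to0$ on compact sets as this order grows. Hence there are $b\in E$ and $\lambda\in\mathbb D$, with $\delta=1-|\lambda|$ arbitrarily small, such that
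$$\|b^\#\|_\infty=1,\qquad V_b(\lambda)\ge1/2.$$

Put $e(z)=\delta/(1-\bar\lambda z)$ and $v=P_+(\bar e^{\,n}b)$. Then $v\in K^2_\theta$, since co-analytic Toeplitz operators preserve this space. As $nq>1$, Lemma 6(i) and (2) give
$$\|v^\#\|_t\lesssim\|e^n\|_t\lesssim\delta^{1/t}\qquad(q<t\le\infty).$$
In particular, $v$ is bounded, by (7). Applying (12) with $t$ in place of $p$, where $1/t=\alpha+1/s$, we get
$$\|v\|_s\lesssim\delta^{\alpha+1/s}\qquad(1<s<\infty).\tag{14}$$

On the other hand, (5) gives
$$\Big|\int v\bar e\,dm\Big|=\delta^{n+1}|Db(\lambda)|\ge\tfrac12\delta^{1+\alpha}.$$
Since $\|e\|_2^2\le\delta$, we obtain $\|v\|_2^2\ge\delta^{1+2\alpha}/4$. Let $A=\{|v|>\eta\delta^\alpha\}$. By (14),
$$\tfrac14\delta^{1+2\alpha}\le(\eta\delta^\alpha)^{1/2}\|v\|_{3/2}^{3/2}+m(A)^{1/2}\|v\|_4^2\lesssim\delta^{2\alpha}\big(\eta^{1/2}\delta+m(A)^{1/2}\delta^{1/2}\big).$$
Fixing $\eta$ small, we get $m(A)\ge c\delta$, with $c,\eta>0$ independent of $\delta$.

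Thus $u_\delta=\delta^{-1/p}v$ is a bounded function in $K^2_\theta$ with
$$\|u_\delta^\#\|_t\lesssim\delta^{1/t-1/p}\quad(q<t\le\infty),\qquad m\{|u_\delta|>\eta\delta^{-1/r}\}\ge c\delta.\tag{15}$$
Moreover, $\|u_\delta\|_1\to0$ as $\delta\to0$, by (14) with $1<s<r$.

*Step 2: summation.* Let $x_k=(k\log^2(k+1))^{-1/p}$. This sequence is in $\ell^p$ but in no $\ell^s$ with $s<p$. Write $u_k=u_{\delta_k}$ and $T_k=\eta x_k\delta_k^{-1/r}$. Choose the scales inductively, so small that for $k\ge2$
$$\delta_k\le\frac{\delta_{k-1}}2,\qquad\sum_{j<k}x_j\|u_j\|_\infty\le\frac{T_k}4,\qquad x_k\|u_k\|_1\le2^{-k}\min_{j<k}\frac{c\,\delta_jT_j}8.$$
Then $u=\sum x_ku_k$ converges in $K^1_\theta$. The integers $\lceil\log_2(1/\delta_k)\rceil$ are distinct, so (15) and Lemma 8 give $u^\#\in L^p$. Hence $f=\tilde u\in\mathcal F_\theta$.

By Chebyshev's inequality, $|\sum_{j>k}x_ju_j|$ exceeds $T_k/4$ on a set of measure at most $c\delta_k/2$. Together with (15), this gives $m\{|u|>T_k/2\}\ge c\delta_k/2$. So $f^*\ge T_k/2$ on the interval $(c\delta_k/4,c\delta_k/2)$. These intervals are disjoint, and therefore
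$$\|f\|_{r,s}^s\gtrsim\sum_kx_k^s=\infty\qquad(s<p).\qquad∎$$

## 7. Proofs of Theorem 4 and Corollary 5

### Sufficiency

Let $\theta=B$ and $\delta_j=1-|a_j|$, and put
$$w_j(\zeta)=\frac{\delta_j^{1/n}}{|1-\bar a_j\zeta|^{1+1/n}},\qquad W=\sum_jw_j.$$
Let $\beta_j$ be the Blaschke factor with zero $a_j$. For $z\in\Gamma(\zeta)$ and $1\le l\le n$, (13) and the inequality $\delta_j\le|1-\bar a_j\zeta|$ give
$$|\beta_j^{(l)}(z)|\lesssim\delta_j|1-\bar a_j\zeta|^{-l-1}\le w_j(\zeta)^l.$$
Leibniz's rule, applied to partial products, yields $|B^{(l)}(z)|\lesssim W(\zeta)^l$. Cauchy's estimate gives $|B^{(l)}(z)|\lesssim(1-|z|)^{-l}$.

Let $b=P_+(\bar zB)=(B-B(0))/z$. We may assume $b\ne0$. Since $Db=(z^{n-1}B)^{(n)}/n!$,
$$|Db(z)|\lesssim\min\big\{(1+W(\zeta))^n,(1-|z|)^{-n}\big\}\le(1+W(\zeta))^\alpha(1-|z|)^{\alpha-n}.$$
Thus $b^\#\lesssim(1+W)^\alpha$. Also $\|w_j\|_\infty\le1/\delta_j$, and (2) gives
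$$\|w_j\|_t^t\lesssim\delta_j^{1-t}\qquad\Big(\frac n{n+1}<t<1\Big).\tag{16}$$

Under either hypothesis of the theorem, (16) shows that $W\in L^t$ for all $t<1$. So $b^\#\in L^t$ for all $t<1/\alpha$, and $1/\alpha>q$. Let $G$ be given by Lemma 7 applied to $b$, and put $h=1/G\in H^\infty$. Then
$$b_h=P_+(\bar zB/\bar G)=P_+(b/\bar G)\in A^\alpha.$$
It follows that a function $f\in K^1_B$ belongs to $\mathcal F_B$ whenever $fG\in L^p$. Indeed, $fG$ is in the Smirnov class, hence in $H^p$, and $f=(fG)h$.

For (b), we have $G\in H^t$ for all $t<1/\alpha$. If $f\in K^s_B$ with $s>r$, then $1/p-1/s>\alpha$, and Hölder's inequality gives $fG\in L^p$.

For (a), let $y\ge1$. Since $\nu_k$ is bounded, the terms of $W$ with $\delta_j\ge1/y$ sum to $O(y)$. By (16), the sum of the other terms exceeds $y$ on a set of measure
$$\lesssim y^{-t}\sum_{\delta_j<1/y}\delta_j^{1-t}\lesssim1/y.$$
So $W\in L^{1,\infty}$, and Lemma 7 gives $G^*(\tau)\lesssim\tau^{-\alpha}$. By the Hardy–Littlewood rearrangement inequality,
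$$\int|fG|^p\,dm\lesssim\int_0^1f^*(\tau)^p\,\tau^{-\alpha p}\,d\tau=\|f\|_{r,p}^p.$$
Hence $K^1_B\cap L^{r,p}\subset\mathcal F_B$. The opposite inclusion is Theorem 2(a).

### Necessity

In case (a), let $X=L^{r,p}$ and $s=r$. In case (b), let $X=L^s$ with $r<s<\infty$. Assume that $K^1_\theta\cap X\subset\mathcal F_\theta$. The involution preserves $K^1_\theta\cap X$, so Theorem 1 and the closed graph theorem give
$$\|u^\#\|_p\lesssim\|u\|_X\qquad(u\in K^1_\theta\cap X).\tag{17}$$

*Step 1: $\theta$ is small in few boxes.* Consider the kernels
$$K_\lambda(z)=\frac{1-\overline{\theta(\lambda)}\theta(z)}{1-\bar\lambda z}\in K^\infty_\theta.$$
By (5),
$$|DK_\lambda(\lambda)|\ge(1-|\lambda|^2)^{-n-1}-|\theta(\lambda)|\int|1-\bar\lambda\xi|^{-n-2}dm(\xi).$$
By (2), there is therefore $\varepsilon=\varepsilon(n)\in(0,1)$ such that
$$|DK_\lambda(\lambda)|\gtrsim(1-|\lambda|)^{-n-1}\quad\text{whenever }|\theta(\lambda)|<\varepsilon.\tag{18}$$

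Let $\delta=2^{-k}$ with $k\ge1$. Divide $\mathbb T$ into half-open arcs $I_i$ of measure $\delta$, and put
$$Q_i=\{z:\ z/|z|\in I_i,\ \delta/2<1-|z|\le\delta\}.$$
Note that $Q_i\subset\Gamma(\zeta)$ for $\zeta\in I_i$. Call $Q_i$ *bad* if it contains a point $\lambda_i$ with $|\theta(\lambda_i)|<\varepsilon$, and *good* otherwise. Let $N=N_k$ be the number of bad boxes, and suppose $N\ge1$. With independent random signs, put
$$u=\delta\sum_{i\text{ bad}}\pm K_{\lambda_i}.$$
For any complex numbers $x,a$ we have $\max(|x+a|,|x-a|)\ge|a|$. Hence (18) gives $\mathbb E\,V_u(\lambda_i)^p\gtrsim\delta^{-\alpha p}$. Since $u^\#\ge V_u(\lambda_i)$ on $I_i$,
$$\mathbb E\|u^\#\|_p^p\gtrsim N\delta^{1-\alpha p}.\tag{19}$$

For an upper bound, write $u=U_1-\theta U_2$. Each of $U_1,U_2$ has the form $U=\delta\sum_{i\text{ bad}}c_i(1-\bar\lambda_iz)^{-1}$ with $|c_i|\le1$. For $1<t<\infty$,
$$\Big|\int\bar U\phi\,dm\Big|\le\delta\sum_{i\text{ bad}}|\phi(\lambda_i)|\le\sum_{i\text{ bad}}\int_{I_i}\mathcal N\phi\,dm\lesssim(N\delta)^{1/t}\|\phi\|_{t'}.$$
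By (1), $\|u\|_t\lesssim(N\delta)^{1/t}$, and so $u^*(\tau)\lesssim(N\delta/\tau)^{1/t}$. Using some $t>r$ for $\tau<N\delta$ and some $t\in(1,r)$ for $\tau\ge N\delta$, we also get $\|u\|_{r,p}\lesssim(N\delta)^{1/r}$.

In both cases, then, $\|u\|_X\lesssim(N\delta)^{1/s}$. Combining this with (17) and (19), and using $1/p-1/s\ge\alpha$, we find
$$N_k^\alpha\le N_k^{1/p-1/s}\lesssim2^{k(1/r-1/s)}.$$
So $N_k=O(1)$ in case (a). In case (b), taking $s$ close to $r$ gives $N_k=O(2^{\eta k})$ for every $\eta>0$.

*Step 2: the zeros and the singular measure.* The canonical factorization gives
$$\log\frac1{|\theta(z)|}\ge\frac12\sum_j\frac{(1-|z|^2)(1-|a_j|^2)}{|1-\bar a_jz|^2}+\int\frac{1-|z|^2}{|\xi-z|^2}\,d\mu(\xi).\tag{20}$$
A good box $Q_i$ contains no zeros, and (20) at any of its points gives $\mu(I_i)\lesssim\delta$.

For large $k$ we have $N_k<2^k$, so each bad box $Q_i$ is at most $N_k$ steps from a good box. Apply (20) at a point $z$ of that good box. For $a_j\in Q_i$ and $\xi\in I_i$, both $|1-\bar a_jz|$ and $|\xi-z|$ are $O(N_k\delta)$. Hence
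$$\#\{j:a_j\in Q_i\}+\mu(I_i)/\delta\lesssim N_k^2.$$
Summing over the boxes gives $\nu_k\lesssim N_k^3$. This is the required condition on the zeros in both cases.

It also gives, for every arc $I$,
$$\mu(I)\lesssim m(I)+2^{-k}+2^{-k}N_k^3.$$
Letting $k\to\infty$, we obtain $\mu(I)\lesssim m(I)$. Since $\mu$ is singular, $\mu=0$. ∎

### Proof of Corollary 5

Suppose $\mathcal F_\theta=K^r_\theta$. By Theorem 2(a), both spaces equal $K^1_\theta\cap L^{r,p}$. By Theorem 4(a), $\theta$ is a Blaschke product.

Suppose it is infinite. Choose $p_1\in(p,r)$ and put $\alpha_1=1/p_1-1/r$. Theorems 2(a) and 3, applied with $(\alpha_1,p_1)$, give a function in $K^1_\theta\cap L^{r,p_1}\subset K^r_\theta$ that is not in $L^{r,p}$. This is a contradiction. ∎
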